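\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\hR}{\mathfrak h^*_{\mathbb R}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathrm U}
\newcommand{\ii}{\mathrm i}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Unitary modules over quantum superalgebras]{Classification of irreducible unitary modules over quantum $\mathfrak u(p,q|n)$, $\osp(n|2p,\R)$ and $\osp^*(2p|n)$}
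\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every value $v>0$ of the deformation parameter, we classify the irreducible unitary highest-weight modules over the quantum superalgebras of the real forms $\mathfrak u(p,q|n)$, $\osp(n|2p,\R)$ and $\osp^*(2p|n)$. The first family at $v=1$ is the classification of Gould, Pulemotov, Rasmussen and Zhang. Our main tool applies to every real symmetric Cartan datum and every real highest weight, unitary or not: the dimension and the signature of each weight space of the irreducible module are independent of $v$. We prove this by relating the quantum and classical Gram matrices through invertible matrices of hypergeometric integrals. The corresponding lowest-weight modules are classified as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lie superalgebras \cite{Kac77} describe the symmetries of supersymmetric systems, and their quantum deformations \cite{Yam94} govern many integrable lattice models. In both settings, a module can serve as a space of states only if it carries a positive-definite contravariant Hermitian form. This paper is about such \textit{unitary} modules, for the deformed and the undeformed algebras together.

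The finite-dimensional unitary $\gl_{m|n}$-modules were determined by Gould and Zhang \cite{GZ90}, and their quantum counterparts by Gould and Scheunert \cite{GS95}. For the non-compact real forms, integral highest weights were treated by Furutsu and Nishiyama \cite{FN91}. Jakobsen \cite{Jak94} addressed general highest weights for all basic classical Lie superalgebras, although omissions in his list are pointed out in \cite{GV19}. Complete answers in type A are due to G\"unaydin and Volin \cite{GV19}, to Schmidt \cite{Sch26}, and, for $\mathfrak u(p,q|n)$ with its standard Borel subalgebra, to Gould, Pulemotov, Rasmussen and Zhang \cite{GPRZ26}. On the orthosymplectic side, the integrable modules for $n\geq2$ are classified in \cite{FN92}. A list for $\osp(1|2p,\R)$ was given by Dobrev, Zhang and Salom, with a sketch of proof in general and full proofs for $p=3,4$; see \cite{DS16}.

Less is known about non-compact real forms after deformation. Ordinary Lie algebras were treated by Jakobsen \cite{Jak97}. For superalgebras, deformed oscillator modules are studied in \cite{KLO23,BK25}, but these account only for a discrete set of highest weights. Arbitrary highest-weight modules are known to deform over formal power series \cite{EK08,Gee07}. That does not settle the question at a given real value of the deformation parameter $v$, since the contravariant form could degenerate, and change sign, on the way from $1$ to $v$.

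We show that this never happens for $v>0$ (Theorem~\ref{thm:deform}). No integrality, typicality or unitarity is assumed, and the superalgebra need not be finite-dimensional. We then obtain explicit unitarity conditions, valid for all $v>0$, for the three families in the title (Theorem~\ref{thm:main}). This extends the main theorem of \cite{GPRZ26}, which is the case of $\mathfrak u(p,q|n)$ at $v=1$ and which we use as an input. To our knowledge, Theorem~\ref{thm:deform} and the classifications for the non-compact forms at $v\ne1$ are new. The orthosymplectic case at $v=1$ lies within the scope of \cite{Jak94}, and we claim no priority for it. We do, however, derive it in closed form without using \cite{Jak94}. In particular, we prove the list of \cite{DS16} for all $p$.

The comparison of classical and quantum contravariant forms by hypergeometric integrals goes back to Schechtman and Varchenko \cite{SV91,Var95}; see also \cite{BBM16}. The matrices we use are known in string theory as momentum kernels and disk integrals \cite{BDSV11,MSS13}, and the former were related to Shapovalov forms in \cite{FW20}. The point here is to show that the comparison remains regular and invertible on all the hyperplanes where the forms degenerate, and on all their intersections, because that is where the atypical modules lie.

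Sections~\ref{sec:star} and~\ref{sec:classical} fix the setting, and Section~\ref{sec:main} states the results. Section~\ref{sec:integrals} contains the analytic comparison, from which Theorem~\ref{thm:deform} is deduced in Section~\ref{sec:deform}. The orthosymplectic conditions are established in Sections~\ref{sec:criterion}--\ref{sec:suff}. Section~\ref{sec:further} deals with lowest-weight modules.

\medskip
\noindent\textbf{Convention.} The symbols $\Z_+$ and $\Z_-$ stand for the non-negative and the non-positive integers, and $\ii=\sqrt{-1}$. Modules are complex, parity is written $|\cdot|$, brackets are supercommutators, and $\Sym$ is the supersymmetric algebra. We write $v=e^t$ with $t\in\R$, and set $[x]_t=\sinh(tx)/\sinh t$ for $t\neq0$ and $[x]_0=x$.

\section{Star-operations and unitarity}\label{sec:star}

\subsection{Quantum superalgebras}

A \textit{datum} consists of a finite-dimensional real vector space $\hR$ with a non-degenerate symmetric bilinear form, linearly independent vectors $\alpha_i\in\hR$ $(i\in I)$, parities $|i|\in\Z_2$, and signs $s_i\in\{\pm1\}$.

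For $t\ne0$, let $\widetilde\U_t$ be the superalgebra with generators $e_i,f_i$ of parity $|i|$, even generators $K_\mu$ $(\mu\in\hR)$, and relations $K_0=1$, $K_\mu K_\nu=K_{\mu+\nu}$ and
$$
K_\mu e_i=v^{(\mu,\alpha_i)}e_iK_\mu,\qquad
K_\mu f_i=v^{-(\mu,\alpha_i)}f_iK_\mu,\qquad
[e_i,f_j]=\delta_{i,j}\frac{K_{\alpha_i}-K_{-\alpha_i}}{v-v^{-1}}.
$$
For $t=0$, replace the $K_\mu$ by commuting elements $h_\mu$, linear in $\mu$, with
$$
[h_\mu,e_i]=(\mu,\alpha_i)e_i,\qquad [h_\mu,f_i]=-(\mu,\alpha_i)f_i,\qquad [e_i,f_j]=\delta_{i,j}h_{\alpha_i}.
$$
The \textit{star-operation} is the anti-linear involution with $(XY)^\star=Y^\star X^\star$ which fixes $K_\mu$ (or $h_\mu$) and satisfies $e_i^\star=s_if_i$. A Hermitian form on a module is \textit{contravariant} if $\langle Xw,w'\rangle=\langle w,X^\star w'\rangle$. A module with a positive-definite contravariant form is \textit{unitary}.

\subsection{Highest-weight modules}

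A vector has weight $\Lambda\in\hR$ if $K_\mu$ acts on it by $v^{(\mu,\Lambda)}$, or $h_\mu$ by $(\mu,\Lambda)$. All weights in this paper are real in this sense. The Verma module $M_t(\Lambda)$ of $\widetilde\U_t$ has a basis consisting of the words $f_{i_N}\cdots f_{i_1}1_\Lambda$, and
\begin{equation}\label{eq:action}
e_jf_{i_N}\cdots f_{i_1}1_\Lambda=\sum_{k:\,i_k=j}(-1)^{|j|\sum_{l>k}|i_l|}
\Big[\Big(\Lambda-\sum_{l<k}\alpha_{i_l},\alpha_j\Big)\Big]_t\,
f_{i_N}\cdots\widehat{f_{i_k}}\cdots f_{i_1}1_\Lambda .
\end{equation}
It has a unique contravariant form with $\langle1_\Lambda,1_\Lambda\rangle=1$. Distinct weight spaces are orthogonal, and the quotient by the radical is the simple module $L_t(\Lambda)$. Thus $L_t(\Lambda)$ is unitary exactly when this form is positive semi-definite. We write $L(\Lambda)$ for the module at $t=0$.

The quantum superalgebra $\U_t(\g)$ of the datum is the quotient of $\widetilde\U_t$ by Serre-type relations; see \cite{Yam94}. We do not need these relations. By its triangular decomposition, $\U_t(\g)$ has a highest-weight module of every highest weight, so its simple highest-weight modules are the $L_t(\Lambda)$. The same applies to $\U_0(\g)=\U(\g)$.

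\section{The classical Lie superalgebras}\label{sec:classical}

Let $p,q,n$ be positive integers and $m=p+q$.

\subsection{Real forms}\label{sec:real}

Put $\varsigma_a=-1$ for $a\le p$ and $\varsigma_a=1$ for $a>p$. The real form $\mathfrak u(p,q|n)$ of $\g=\gl_{m|n}$ corresponds to the star-operation
\begin{equation}\label{eq:star}
E_{ab}^\star=\varsigma_a\varsigma_bE_{ba}.
\end{equation}

For the other two families, take $q=p$ and reorder the basis of $\C^{2p|n}$ as $\mathbf u_1,\dots,\mathbf u_{2p+n}$, keeping the first $p$ vectors in place and moving the $n$ odd vectors to the middle. Let $a'=2p+n+1-a$. Consider the bilinear form $B(\mathbf u_a,\mathbf u_b)=\vartheta_a\delta_{b,a'}$, with $\vartheta_a=\pm1$ and $\vartheta_a=1$ for $a\le a'$, which is either super skew-symmetric or (for even $n$) supersymmetric. The subalgebra $\g$ preserving $B$ is spanned by
$$
X_{ab}=E_{ab}-(-1)^{(|a|+|b|)|b|}\vartheta_a\vartheta_bE_{b'a'}.
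$$
As $\varsigma_a\varsigma_{a'}=-(-1)^{|a|}$, we have $X_{ab}^\star=\varsigma_a\varsigma_bX_{ba}$, so \eqref{eq:star} restricts to $\g$. In the skew-symmetric case it defines the real form $\osp(n|2p,\R)$, with even part $\mathfrak{sp}(2p,\R)\oplus\mathfrak{so}(n)$. In the symmetric case it defines $\osp^*(2p|n)$, with even part $\mathfrak{so}^*(2p)\oplus\mathfrak{usp}(n)$.

In each family, the Cartan and Borel subalgebras consist of the diagonal and the upper triangular matrices in $\g$. Weights are written
$$
\Lambda=(\lambda;\omega)=\sum_i\lambda_i\epsilon_i+\sum_\mu\omega_\mu\delta_\mu,\qquad
(\epsilon_i,\epsilon_j)=\delta_{i,j},\quad(\delta_\mu,\delta_\nu)=-\delta_{\mu,\nu},\quad(\epsilon_i,\delta_\mu)=0.
$$
For $\gl_{m|n}$ we have $i\le m$ and $\mu\le n$. In the orthosymplectic cases, $\epsilon_i$ $(i\le p)$ and $\delta_\mu$ $(\mu\le\bar n:=\lfloor n/2\rfloor)$ are the weights of $\mathbf u_i$ and $\mathbf u_{p+\mu}$. The graded half-sum of positive roots is $\rho$.

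If $e_i$ is a simple root vector, then $[e_i,e_i^\star]$ is a nonzero real multiple of $h_{\alpha_i}$. After rescaling, it equals $s_ih_{\alpha_i}$ with $s_i=\pm1$, and we put $f_i=s_ie_i^\star$. Each real form thus determines a datum, and hence a star-operation on $\U_t(\g)$ for every $t$.

Let $D^+$ be the set of real weights such that $\lambda_i-\lambda_{i+1}\in\Z_+$ for $i\ne p$, and $\omega$ is dominant integral for $\gl_n$, $\mathfrak{so}_n$ or $\mathfrak{sp}_n$, respectively. For $\mathfrak{so}_2$, any $\omega_1\in\R$ is allowed. Restriction to the compact $\mathfrak{sl}_2$-subalgebras shows that $\Lambda\in D^+$ whenever $L(\Lambda)$ is unitary.

\subsection{Known unitary modules}

For integers $0\le a<b$, set
$$
\W(a,b):=\{a,a+1,\dots,b-1\}\cup(b-1,\infty).
$$
For $\Lambda\in D^+$, set $\ell:=\#\{i\le p\,|\,\lambda_i<\lambda_1\}$. We use two classification results. The first is the type-2 classification for $\gl_{p|1}$, written in coordinates.

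\begin{theorem}[{\cite{GZ90}}]\label{thm:GZ}
Let $(\lambda_1,\dots,\lambda_p;\omega_1)$ be real, with $\lambda_i-\lambda_{i+1}\in\Z_+$. The simple $\gl_{p|1}$-module of this highest weight is unitary for \eqref{eq:star} if and only if $-\lambda_1-\omega_1\in\W(\ell,p)$.
\end{theorem}

For the second, let $C(j)$ be the condition that either $\lambda_1+\omega_1<1-j$, or $\lambda_1+\omega_1=i-j$ for some $i\le p$ with $\lambda_i=\lambda_1$.

\begin{theorem}[{\cite[Theorem 4.2]{GPRZ26}}]\label{thm:GPRZ}
For $\Lambda\in D^+$, the $\mathfrak u(p,q|n)$-module $L(\Lambda)$ is unitary precisely in the following cases.
\begin{enumerate}
\item $C(m)$ holds, and either $\lambda_m+\omega_n>n-1$, or $\lambda_m+\omega_n=\mu-1$ for some $\mu\ge2$ with $\omega_\mu=\omega_n$.
\item $\omega_1=\omega_n=-\lambda_m$, and $C(j)$ holds for some $j\in\{p,\dots,m-1\}$ with $\lambda_{j+1}=\lambda_m$.
\end{enumerate}
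\end{theorem}

Case (1) collects the conditions (U1)--(U4) of \cite{GPRZ26}, and case (2) collects (U5) and (U6).

\section{Main classification result}\label{sec:main}

For $\mathfrak u(p,q|n)$, we also put
$$
\ell':=\#\{\mu\,|\,\omega_\mu>\omega_n\},\qquad q':=\#\{j\,|\,p<j\le m,\ \lambda_j+\omega_1>0\}.
$$

\begin{theorem}\label{thm:main}
Let $t\in\R$ and $\Lambda\in\hR$. The $\U_t(\g)$-module $L_t(\Lambda)$ is unitary if and only if $\Lambda\in D^+$ and the condition belonging to the real form holds:
\begin{enumerate}
\item[\textbf{(U)}] for $\mathfrak u(p,q|n)$,
$$\lambda_m+\omega_n\in\W(\ell',n)\quad\text{and}\quad-\lambda_1-\omega_1-q'\in\W(\ell,p);$$
\item[\textbf{(O1)}] for $\osp(1|2p,\R)$,
$$-2\lambda_1-\ell\in\W(\ell,p);$$
\item[\textbf{(O2)}] for $\osp(2|2p,\R)$,
$$-\lambda_1-\omega_1\in\W(\ell,p)\quad\text{and}\quad-\lambda_1+\omega_1\in\W(\ell,p);$$
\item[\textbf{(O3)}] for $\osp(n|2p,\R)$ with $n\ge3$, and for $\osp^*(2p|n)$,
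$$-\lambda_1-\omega_1\in\W(\ell,p).$$
\end{enumerate}
\end{theorem}

The conditions do not involve $t$. This is a consequence of the following more general result. By the \textit{signature} of a Hermitian form we mean the pair formed by its numbers of positive and of negative eigenvalues.

\begin{theorem}\label{thm:deform}
For any datum and any $\Lambda,\beta\in\hR$, the dimension of the weight space $L_t(\Lambda)_{\Lambda-\beta}$, and the signature of the contravariant form on it, are independent of $t\in\R$. In particular, if $L_t(\Lambda)$ is unitary for one $t$, then it is unitary for all $t$.
\end{theorem}

Theorem~\ref{thm:deform} is proved in Sections~\ref{sec:integrals} and~\ref{sec:deform}. It reduces Theorem~\ref{thm:main} to $t=0$, where \textbf{(O1)}--\textbf{(O3)} are established in Sections~\ref{sec:criterion}--\ref{sec:suff}.

At $t=0$, condition \textbf{(U)} restates Theorem~\ref{thm:GPRZ}. Indeed, the first half of \textbf{(U)} is the union of the conditions on $\lambda_m$ and $\omega$ in its two cases. Moreover, $C(j)$ says that $-\lambda_1-\omega_1-(j-p)\in\W(\ell,p)$, and so implies $C(j-1)$. In case (1) we have $m=p+q'$, and in case (2) the least permitted $j$ is $p+q'$. Either way, the remaining requirement is $C(p+q')$.

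\section{Hypergeometric integrals}\label{sec:integrals}

\subsection{Two matrices}

Fix $N\ge1$. We view $\sigma\in\mathfrak S_N$ as the linear order $0=\sigma_0<_\sigma\sigma_1<_\sigma\dots<_\sigma\sigma_N$ on $\{0,\dots,N\}$. Let $x=(x_{rs})$ be complex variables indexed by the unordered pairs of distinct elements of $\{0,\dots,N\}$. Define $N!\times N!$ matrices $P(x)$ and $S(x)$ by
$$
P_{\sigma\tau}=\prod_{r=1}^N\xi_r^{\sigma\tau},\qquad
S_{\sigma\tau}=\prod_{r=1}^N\frac{\sin(\pi\xi_r^{\sigma\tau})}{\pi},\qquad
\xi_r^{\sigma\tau}:=\sum_{s<_\sigma r,\ s<_\tau r}x_{rs}.
$$

In this section, $A$ ranges over the set partitions of $\{0,\dots,N\}$ other than the partition into singletons. We put $\rk A:=N+1-\#\{\text{blocks of }A\}$, and let $x_A$ be the sum of the $x_{rs}$ over the pairs contained in a block. Distinct partitions give non-proportional linear forms $x_A$. Let
$$
\mathcal D:=\{x\,|\,x_A\notin\Z\setminus\{0\}\text{ for all }A\},\qquad
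\mathcal D^\circ:=\{x\,|\,x_A\notin\Z\text{ for all }A\}.
$$

\begin{proposition}\label{prop:rank}
There are holomorphic maps $T,T':\mathcal D\to\mathrm{GL}_{N!}(\C)$ with $TP=ST'$. Hence $P(x)$ and $S(x)$ have the same rank for every $x\in\mathcal D$.
\end{proposition}

We shall take $T=SZ$ and $T'=ZP$ for a matrix $Z$ of integrals. We first locate the degeneracies of $S$.

\begin{lemma}\label{lem:S}
The matrix $S(x)$ is invertible for $x\in\mathcal D^\circ$.
\end{lemma}

\begin{proof}
Let $V$ be the matrix indexed by \emph{all} linear orders on $\{0,\dots,N\}$ whose entry is the product of the $e^{\ii\pi x_{rs}}$ over the pairs on which the two orders disagree. Varchenko's determinant formula \cite{Var93}, applied to the braid arrangement, says that $\det V=\prod_A(1-e^{2\pi\ii x_A})^{l_A}$ with $l_A\in\Z_+$. So $V$ is invertible.

For $\sigma\in\mathfrak S_N$ and $J\subseteq\{1,\dots,N\}$, build an order $\sigma^J$ by starting from $0$ and inserting $\sigma_1,\dots,\sigma_N$ in turn, placing the elements of $J$ at the bottom and the others at the top. Regarding orders as basis vectors, put
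$$
w_\sigma:=\sum_J\prod_{r\in J}\Big(-\exp\Big(\ii\pi\sum_{s<_\sigma r}x_{rs}\Big)\Big)\,\sigma^J .
$$
These vectors are linearly independent, since $\sigma$ is the only order in $w_\sigma$ with least element~$0$. For an arbitrary order $\tau$, define $\xi_r=\xi_r^{\sigma\tau}$ as above, and let $\zeta_r=\sum_{s<_\sigma r,\ s>_\tau r}x_{rs}$. Then
$$
(Vw_\sigma)_\tau=\prod_{r=1}^N\big(e^{\ii\pi\zeta_r}-e^{\ii\pi(\xi_r+\zeta_r)}e^{\ii\pi\xi_r}\big)
=(-2\ii)^Ne^{\ii\pi\sum_{r<s}x_{rs}}\prod_{r=1}^N\sin(\pi\xi_r).
$$
If the least element of $\tau$ is some $r\ne0$, then $\xi_r=0$ and this entry vanishes. The remaining entries form row $\sigma$ of $S$, up to a common nonzero factor. The rows of $S$ are therefore independent.
\end{proof}

\subsection{The period matrix}

Let $z_0=0$, $z=(z_1,\dots,z_N)$ and $c\in\R_{>0}^N$, and put
$$
\Delta_\sigma:=\{0<z_{\sigma_1}<\dots<z_{\sigma_N}\},\quad
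\Phi:=e^{-c\cdot z}\!\!\prod_{0\le r<s\le N}\!\!|z_r-z_s|^{x_{rs}},\quad
I_\sigma(x):=\int_{\Delta_\sigma}\Phi\,dz.
$$
The next lemma is the standard sector decomposition of Hepp and Speer.

\begin{lemma}\label{lem:cont}
The integral $I_\sigma(x)$ continues meromorphically in $x$. It is a finite sum of terms $g(x,c)\prod_{k=1}^N\Gamma(x_{A_k}+k)$, where $\rk A_k=k$ and $g$ is smooth in $(x,c)$ and entire in $x$. In particular, its poles lie on the hyperplanes $x_A+\rk A\in\Z_-$.
\end{lemma}

\begin{proof}
Use the gaps $y_j=z_{\sigma_j}-z_{\sigma_{j-1}}$ as coordinates, and split $\Delta_\sigma$ into the sectors $y_{j_1}<\dots<y_{j_N}$. In such a sector, substitute $y_{j_k}=u_ku_{k+1}\cdots u_N$, with $u_N>0$ and the other $u_k$ in $(0,1)$. The Jacobian is $\prod_ku_k^{k-1}$.

Let $A_k$ be the partition obtained by closing the gaps $j_1,\dots,j_k$. Then $|z_r-z_s|$ is the product of those $u_k$ for which $r$ and $s$ share a block of $A_k$, times a polynomial in $u_1,\dots,u_{N-1}$ that is positive on $[0,1]^{N-1}$. Likewise, $c\cdot z$ is $u_N$ times such a polynomial. Integration over $u_N$ gives
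$$
\Gamma(x_{A_N}+N)\int_{[0,1]^{N-1}}\tilde g(u,x,c)\prod_{k<N}u_k^{x_{A_k}+k-1}\,du,
$$
with $\tilde g$ smooth, and entire in $x$. Repeated integration by parts in each $u_k$ yields the claim.
\end{proof}

Let $R$ be a Laurent polynomial in the differences $z_r-z_s$. When all $\operatorname{Re}x_{rs}$ are large, $\int_{\Delta_\sigma}\Phi R\,dz$ is a linear combination of integer translates of $I_\sigma$. We denote its continuation by $\mathcal I_\sigma(R)$. In that range, we may differentiate in $c$ under the integral, and integrate by parts without boundary terms. The resulting identities persist under continuation. Define
$$
Z_{\sigma\tau}:=\mathcal I_\sigma(\varphi_\tau),\qquad\varphi_\tau:=\prod_{k=1}^N\frac1{z_{\tau_k}-z_{\tau_{k-1}}}.
$$
By Lemma~\ref{lem:cont}, $Z$ is holomorphic on $\mathcal D^\circ$, and
\begin{equation}\label{eq:order}
Z(\varepsilon x)=O(\varepsilon^{-N})\quad\text{as }\varepsilon\to0,\qquad x\in\mathcal D^\circ.
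\end{equation}

We need a familiar partial-fraction identity. For a tree on $\{0,\dots,N\}$, rooted at $0$, in which $r^-$ denotes the parent of $r$,
\begin{equation}\label{eq:tree}
\prod_{r=1}^N\frac1{z_r-z_{r^-}}=\sum_{\tau:\ r^-<_\tau r\text{ for all }r}\varphi_\tau.
\end{equation}
To see this, remove a leaf $r\neq0$ and use induction. Inserting $r$ between consecutive elements $a,b$ of an order multiplies $\varphi$ by $(z_r-z_a)^{-1}-(z_r-z_b)^{-1}$, and inserting it after the last element $a$ multiplies $\varphi$ by $(z_r-z_a)^{-1}$. The sum over all positions after $r^-$ telescopes to $(z_r-z_{r^-})^{-1}$.

\begin{lemma}\label{lem:Z}
The matrix $Z$ is invertible for all $x\in\mathcal D^\circ$ and all $c$.
\end{lemma}

\begin{proof}
We first derive differential equations in $c$, of the kind studied in \cite{FMTV00}. Fix $\tau$ and $k$, and let $y=z_{\tau_k}-z_{\tau_{k-1}}$ and $J=\{\tau_k,\dots,\tau_N\}$. The operator $\sum_{r\in J}\partial_{z_r}$ kills $y\varphi_\tau$, so integration by parts gives
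$$
\Big(\sum_{r\in J}c_r\Big)\mathcal I_\sigma(y\varphi_\tau)=\sum_{r\in J,\ s\notin J}x_{rs}\,\mathcal I_\sigma\Big(\frac{y\varphi_\tau}{z_r-z_s}\Big).
$$
Up to sign, each function on the right has the form \eqref{eq:tree}. Now $\partial_{c_r}Z_{\sigma\tau}=-\mathcal I_\sigma(z_r\varphi_\tau)$, and $z_r$ is a sum of such gaps $y$. Hence, for fixed $x$, we have $\partial_{c_r}Z=ZM_r(c)$ with matrices $M_r$ that are smooth on $\R_{>0}^N$.

Suppose that a row vector $(a_\sigma)$ satisfies $aZ=0$ for one $c$. By uniqueness for linear differential equations, $aZ=0$ for all $c$. Differentiating in $c$, we obtain $\sum_\sigma a_\sigma\mathcal I_\sigma(R\varphi_\tau)=0$ for every polynomial $R$. Take for $R$ a high power of $\prod_{r<s}(z_r-z_s)$, so that the integrals converge. Then the function equal to $a_\sigma R\varphi_\tau\prod|z_r-z_s|^{x_{rs}}$ on each $\Delta_\sigma$ has polynomial growth and zero Laplace transform. It therefore vanishes, and $a=0$.
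\end{proof}

\subsection{Cancellation of poles}

From now on, $c=(1,\dots,1)$.

\begin{lemma}\label{lem:T}
The matrix $T:=SZ$ is entire, and $T(0)$ is the identity.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let $C_k$ be the contour of points at distance $k\varepsilon$ from $[0,\infty)$, coming from $+\infty$ above the real axis and returning below it. Set
$$
H_{\sigma\tau}(x):=\frac1{(2\pi\ii)^N}\int_{z_{\sigma_1}\in C_1}\!\!\cdots\int_{z_{\sigma_N}\in C_N}
e^{-c\cdot z}\prod_{s<_\sigma r}(z_s-z_r)^{x_{rs}}\,\varphi_\tau\,dz .
$$
If $s<_\sigma r$, then $z_r$ is farther from $[0,\infty)$ than $z_s$. Thus $z_s-z_r\notin(-\infty,0]$, and we use principal branches. All differences have modulus at least $\varepsilon$, so $H$ is entire. By Cauchy's theorem, applied to one variable at a time, $H$ does not depend on $\varepsilon$.

Suppose that all $\operatorname{Re}x_{rs}>1$, and let $\varepsilon\to0$. By dominated convergence, each contour may be replaced by the two edges of $[0,\infty)$. Consider the part of the integral lying over $\Delta_\kappa$. The factor $(z_s-z_r)^{x_{rs}}$ acquires a phase only if $s<_\kappa r$. This phase is $e^{-\ii\pi x_{rs}}$ if $z_r$ is on the upper edge, and $e^{\ii\pi x_{rs}}$ if it is on the lower edge. Summing over the choices of edges, with their orientations, produces
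$$
\prod_{r=1}^N\big(e^{\ii\pi\xi_r^{\sigma\kappa}}-e^{-\ii\pi\xi_r^{\sigma\kappa}}\big)=(2\pi\ii)^NS_{\sigma\kappa}.
$$
Hence $H=SZ$ in this range, and everywhere by continuation.

At $x=0$ the integrand is single-valued. Starting with the innermost one, we replace the contours by positively oriented circles with $|z_{\sigma_1}|<\dots<|z_{\sigma_N}|$. Let all radii, and all ratios $|z_{\sigma_k}|/|z_{\sigma_{k+1}}|$, tend to $0$. Then
$$
e^{-c\cdot z}z_1\cdots z_N\,\varphi_\tau=e^{-c\cdot z}\prod_{k=2}^N\big(1-z_{\tau_{k-1}}/z_{\tau_k}\big)^{-1}
$$
tends uniformly to $\delta_{\sigma,\tau}$. Therefore $H_{\sigma\tau}(0)=\delta_{\sigma,\tau}$.
\end{proof}

\begin{lemma}\label{lem:Tprime}
The matrix $T':=ZP$ is holomorphic on $\mathcal D$.
\end{lemma}

\begin{proof}
The polar set of a meromorphic function has pure codimension one. It is thus enough to show that no hyperplane $x_A=0$ is polar for an entry $T'_{\sigma\tau}$.

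Expanding the product below as a sum over trees and applying \eqref{eq:tree}, we find
$$
\prod_{r=1}^N\sum_{s<_\tau r}\frac{x_{rs}}{z_r-z_s}=\sum_\kappa\varphi_\kappa P_{\kappa\tau}.
$$
The closed forms $\eta_r:=\sum_{s<_\tau r}x_{rs}\,d\log|z_r-z_s|$ are triangular with respect to $\tau$, so
$$
T'_{\sigma\tau}=\int_{\Delta_\sigma}\Phi\,\eta_1\wedge\dots\wedge\eta_N
$$
for large $\operatorname{Re}x_{rs}$. We have $d\Phi=\Phi\,(\sum_r\eta_r-d(c\cdot z))$. Stokes' theorem for $\Phi\bigwedge_{r\ne j}\eta_r$ therefore allows us to replace any one factor $\eta_j$ by $d(c\cdot z)$.

Exactly $\rk A$ elements are not $\tau$-minimal in their block of $A$. Choose $j$ among them. After the replacement, $T'_{\sigma\tau}$ is a combination, with coefficients polynomial in $x$, of functions $I_\sigma(x-\nu)$. Here $\nu$ is the indicator vector of a set of pairs $\{r,s(r)\}$, one for each $r\neq 0,j$, with $s(r)<_\tau r$. Such a pair lies in a block of $A$ only if $r$ is not $\tau$-minimal in that block. Hence $\nu_A\le\rk A-1$. By Lemma~\ref{lem:cont}, the polar hyperplanes of $I_\sigma(x-\nu)$ parallel to $x_A=0$ are among $x_A=-1,-2,\dots$, as required.
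\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Clearly $TP=SZP=ST'$. Let $x\in\mathcal D^\circ$ and $\varepsilon\to0$. Then $\varepsilon^{-N}S(\varepsilon x)\to P(x)$, the matrix $\varepsilon^NZ(\varepsilon x)$ is bounded by \eqref{eq:order}, and the product of the two tends to the identity by Lemma~\ref{lem:T}. So $P(x)$ is invertible. It follows that
$$
T'(0)=\lim_{\varepsilon\to0}S(\varepsilon x)^{-1}T(\varepsilon x)P(\varepsilon x)
$$
is the identity too.

By Lemmas~\ref{lem:S} and~\ref{lem:Z}, neither $\det T$ nor $\det T'$ vanishes on $\mathcal D^\circ$. Their zero sets in $\mathcal D$ have pure codimension one, so each is a union of some of the irreducible hypersurfaces $\mathcal D\cap\{x_A=0\}$. All these hypersurfaces contain the origin, where both determinants equal $1$. Both zero sets are therefore empty.
\end{proof}

\section{Independence of the deformation parameter}\label{sec:deform}

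\begin{proof}[Proof of Theorem~\ref{thm:deform}]
We may assume that $\beta=\alpha_{i_1}+\dots+\alpha_{i_N}$ with $N\geq1$. Define a real point $a=(a_{rs})$ by
$$
a_{r0}=(\Lambda,\alpha_{i_r}),\qquad a_{rs}=-(\alpha_{i_r},\alpha_{i_s}),\qquad r,s\ge1.
$$
Let $\chi(\sigma)$ be the sign of the order that $\sigma$ induces on $\{r\,|\,i_r\text{ is odd}\}$, and put
$$
G_t(\sigma,\tau):=\chi(\sigma)\chi(\tau)\prod_{r=1}^N\big[\xi_r^{\sigma\tau}(a)\big]_t .
$$
This real symmetric matrix depends continuously on $t\in\R$. Up to conjugation by a diagonal matrix of signs, $G_0$ is $P(a)$, while for $t\ne0$, $G_t$ is a nonzero multiple of $S(\ii ta/\pi)$. The point $\ii ta/\pi$ is purely imaginary, so it lies in $\mathcal D$. As $P$ is homogeneous, Proposition~\ref{prop:rank} shows that the rank of $G_t$ does not depend on $t$.

Let $Y\subseteq\mathfrak S_N$ be the group of permutations $g$ with $i_{g(r)}=i_r$ for all $r$. The words $f_\sigma:=f_{i_{\sigma_N}}\cdots f_{i_{\sigma_1}}1_\Lambda$, one for each coset $Y\sigma$, form a basis of $M_t(\Lambda)_{\Lambda-\beta}$. We claim that
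\begin{equation}\label{eq:gram}
\langle f_\sigma,f_\tau\rangle=s_{i_1}\cdots s_{i_N}\sum_{g\in Y}G_t(\sigma,g\tau).
\end{equation}
Indeed, expand $e_{i_{\sigma_1}}\cdots e_{i_{\sigma_N}}f_\tau$ by \eqref{eq:action}. In each term, give the label $r$ to the letter removed by $e_{i_r}$. The labelled words that arise are the orders $\kappa=g\tau$ with $g\in Y$, each occurring once. When $e_{i_r}$ acts, the other letters still present have labels $s<_\sigma r$. Those with $s<_\kappa r$ enter the scalar $[\xi_r^{\sigma\kappa}(a)]_t$, and the others enter the sign. The total sign has one factor $-1$ for each pair of odd letters on which $\sigma$ and $\kappa$ disagree, so it equals $\chi(\sigma)\chi(\kappa)$. This proves \eqref{eq:gram}. The same description shows that $G_t(g\sigma,g\tau)=G_t(\sigma,\tau)$ for $g\in Y$.

Regard $G_t$ as a form on $\R^{\mathfrak S_N}$. This space is the direct sum of the image and the kernel of averaging over $Y$, and the two summands are orthogonal for every $G_t$. The ranks of the two restrictions are lower semi-continuous in $t$ and have constant sum. Each is therefore locally constant, hence constant.

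By \eqref{eq:gram}, the restriction to the image is a fixed nonzero multiple of the Gram matrix of $M_t(\Lambda)_{\Lambda-\beta}$. Its rank is $\dim L_t(\Lambda)_{\Lambda-\beta}$. Finally, a continuous family of real symmetric matrices of constant rank over $\R$ has constant signature.
\end{proof}

\section{A unitarity criterion}\label{sec:criterion}

In Sections~\ref{sec:criterion}--\ref{sec:suff}, $t=0$ and $\g$ is orthosymplectic. We call $\Lambda$ unitary if $L(\Lambda)$ is. In this section, the real form is $\osp(n|2p,\R)$ with $n\in\{1,2\}$, and we adapt the Casimir argument of \cite{EHW83} and \cite[Section 6]{GPRZ26}.

Consider the parabolic decomposition $\g=\kk_-\oplus\kk\oplus\kk_+$ given by
$$
\begin{array}{c|c|c|c}
n&\kk&\text{roots of }\kk_+&\rho\\\hline
1&\gl_p&\epsilon_i,\ \ \epsilon_i+\epsilon_j\ (i\le j)&\sum_i(p-i+\tfrac12)\epsilon_i\\
2&\gl_{p|1}&\epsilon_i+\delta_1,\ \ \epsilon_i+\epsilon_j\ (i\le j)&\sum_i(p-i)\epsilon_i
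\end{array}
$$
For $\Lambda\in D^+$, let $L^\kk(\Lambda)$ be the finite-dimensional simple $\kk$-module of highest weight $\Lambda$, and let $V(\Lambda)$ be the $\g$-module induced from it, with $\kk_+$ acting by zero. This module carries the contravariant form. It is $\Z_+$-graded by the coefficient of the simple root belonging to $\kk_+$, with finite-dimensional, mutually orthogonal components.

As a $\kk$-module, $V(\Lambda)\cong\Sym(\kk_-)\otimes L^\kk(\Lambda)$. We use the standard fact that the weight of a highest-weight vector in $M\otimes L^\kk(\xi)$ is $\xi$ plus a weight of $M$. Thus each $\kk$-highest-weight vector of $V(\Lambda)$ has weight $\Lambda-\theta$, with $\theta$ a weight of $\Sym(\kk_+)$. Put
$$
\gamma(\theta):=(\theta,\theta)-2(\Lambda+\rho,\theta).
$$

Let $e_\alpha\in\kk_+$ be a root vector. Its first $p$ columns vanish, and its first $p$ rows do not. By \eqref{eq:star}, the upper-left $p\times p$ block of $[e_\alpha,e_\alpha^\star]$ has negative trace, whereas that of $h_\alpha$ has trace $\sum_i(\epsilon_i,\alpha)>0$. We may therefore normalise $e_\alpha$ so that $[e_\alpha,-e_\alpha^\star]=h_\alpha$. The Casimir elements of $\g$ and $\kk$ are then related by
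$$
C_\g=C_\kk+2h_{\rho-\rho_\kk}-\Omega,\qquad\Omega:=2\sum_\alpha e_\alpha^\star e_\alpha,
$$
where $\rho_\kk$ is the graded half-sum for $\kk$ and $\alpha$ runs over the roots of $\kk_+$. Hence $\Omega$ commutes with $\kk$, and acts by $\gamma(\theta)$ on a $\kk$-highest-weight vector of weight $\Lambda-\theta$. Moreover,
\begin{equation}\label{eq:Omega}
\langle\Omega w,w\rangle=2\sum_\alpha\langle e_\alpha w,e_\alpha w\rangle.
\end{equation}

\begin{lemma}\label{lem:crit}
Suppose that $L^\kk(\Lambda)$ is unitary, and that $\gamma(\theta)>0$ whenever $\Lambda-\theta$ is the weight of a $\kk$-highest-weight vector of positive degree in $V(\Lambda)$. Then $\Lambda$ is unitary.
\end{lemma}

\begin{proof}
Assume inductively that the form is positive-definite in degrees less than $k$, where $k\ge1$. Each generalised eigenspace of $\Omega$ in degree $k$ contains a $\kk$-highest-weight vector, so all eigenvalues of $\Omega$ there are positive. In particular, no nonzero vector of degree $k$ is killed by every $e_\alpha$. By \eqref{eq:Omega}, the form $\langle\Omega\,\cdot,\cdot\rangle$ is positive-definite in degree $k$. The operator $\Omega^{-1}$ is self-adjoint for this form and has positive eigenvalues. Hence $\langle\cdot,\cdot\rangle=\langle\Omega\Omega^{-1}\cdot,\cdot\rangle$ is positive-definite in degree $k$.
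\end{proof}

\section{Necessity}\label{sec:nec}

For $\osp(n|2p,\R)$ with $n$ even, exchanging the two middle basis vectors preserves $B$, the star-operation and the set of positive roots. Consequently, in this case,
\begin{equation}\label{eq:flip}
\text{unitarity is preserved by }\ \omega_{\bar n}\mapsto-\omega_{\bar n}.
\end{equation}

\begin{proposition}\label{prop:nec}
A unitary weight satisfies the relevant condition among \textbf{\emph{(O1)}}--\textbf{\emph{(O3)}}.
\end{proposition}

\begin{proof}
If $n\ge2$, the $X_{ab}$ with $a,b\le p+1$ span a copy of $\gl_{p|1}$ with the star-operation \eqref{eq:star}. Under it, $1_\Lambda$ generates a unitary module of highest weight $(\lambda;\omega_1)$. Theorem~\ref{thm:GZ} gives \textbf{(O3)}, and together with \eqref{eq:flip} it gives \textbf{(O2)}.

Let $n=1$, and put $b=-2\lambda_1-\ell$ and $k=p-\ell$. There is nothing to prove if $b\ge p-1$, so assume $b<p-1$. For $1\le j\le k$, let $\theta^{(j)}=\epsilon_{k-j+1}+\dots+\epsilon_k$. Since $\lambda_1=\dots=\lambda_k$,
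$$
\gamma(\theta^{(j)})=j(b-\ell-j+1),\qquad\text{and in particular}\qquad\gamma(\theta^{(k)})=k(b-p+1)<0 .
$$
The weight $\Lambda-\theta^{(k)}$ is $\gl_p$-dominant, and $\Sym(\kk_-)$ contains $\bigwedge^k(\C^p)^*$. By Pieri's rule, $V(\Lambda)$ has a $\kk$-highest-weight vector $w$ of this weight. As the form is positive semi-definite, \eqref{eq:Omega} forces $\langle w,w\rangle=0$. So $w$ lies in the radical, and so does $\U(\kk_+)\U(\kk)w$.

Choose in the latter space a $\kk$-highest-weight vector of least degree, of weight $\Lambda-\theta$ say. It is killed by $\kk_+$, so $\gamma(\theta)=0$, and it lies in the radical, so $\theta\ne0$. The $\kk$-module $\U(\kk_+)\U(\kk)w$ is a quotient of $\Sym(\kk_+)\otimes L^\kk(\Lambda-\theta^{(k)})$. Hence both $\theta$ and $\theta^{(k)}-\theta$ are weights of $\Sym(\kk_+)$, and have coordinates in $\Z_+$. Dominance of $\Lambda-\theta$ now gives $\theta=\theta^{(j)}$ for some $j\in\{1,\dots,k\}$. Therefore $b=\ell+j-1\in\W(\ell,p)$.
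\end{proof}

\section{Sufficiency}\label{sec:suff}

A highest-weight vector in a unitary module generates a unitary simple module. Applied to tensor products, this shows that a sum of unitary weights is unitary. Write $\epsilon:=\epsilon_1+\dots+\epsilon_p$.

\begin{lemma}\label{lem:blocks}
The following weights are unitary:
\begin{enumerate}
\item $(\lambda;0)\in D^+$ with $-\lambda_1\in\W(\ell,p)$;
\item $-\epsilon+\delta_1+\dots+\delta_k$, for $1\le k\le\bar n$;
\item $\frac12(-\epsilon+\delta_1+\dots+\delta_{\bar n})$, in the case of $\osp(n|2p,\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $\mathfrak u(p,p|n)$-module of highest weight $(\lambda_1,\dots,\lambda_p,0,\dots,0;0,\dots,0)$ is unitary, by Theorem~\ref{thm:GPRZ}(2) with $j=p$. Its highest-weight vector is killed by all $E_{ab}$ with $a,b>p$. It thus remains a highest-weight vector after the reordering in Section~\ref{sec:real}, and its $\g$-weight is $(\lambda;0)$.

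(2) Take variables $z_a$ with the parity of $\mathbf u_a$. The polynomial superalgebra in these variables is a unitary $\mathfrak u(p,p|n)$-module under
$$
E_{ij}=-\partial_iz_j,\quad E_{ia}=\partial_i\partial_a,\quad E_{ai}=-z_az_i,\quad E_{ab}=z_a\partial_b,\qquad i,j\le p<a,b;
$$
see \cite{CLZ04} or \cite[Section 7.1]{GPRZ26}. The product $z_{p+1}\cdots z_{p+k}$ of odd variables is killed by all strictly upper triangular matrices, and it has the stated $\g$-weight.

(3) This weight belongs to a highest-weight vector of the unitary oscillator module of $\osp(n|2p,\R)$. See \cite[Sections 2 and 3]{FN92}, where the dual, lowest-weight convention is used.
\end{proof}

\begin{proposition}\label{prop:O3}
Let $\Lambda\in D^+$ satisfy \textbf{\emph{(O3)}}, or satisfy \textbf{\emph{(O2)}} with $2\omega_1\in\Z$. Then $\Lambda$ is unitary.
\end{proposition}

\begin{proof}
By \eqref{eq:flip}, we may assume $\omega_1\ge\dots\ge\omega_{\bar n}\ge0$. Write
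$$
\Lambda=\sum_i(\lambda_i+\omega_1)\epsilon_i+\Big(-\omega_1\epsilon+\sum_\mu\omega_\mu\delta_\mu\Big).
$$
The first summand is unitary by Lemma~\ref{lem:blocks}(1). The $\omega_\mu$ are all integers or, for $\osp(n|2p,\R)$ only, all in $\frac12+\Z$. The second summand is therefore a $\Z_+$-combination of the weights in Lemma~\ref{lem:blocks}(2) and (3).
\end{proof}

\begin{proposition}\label{prop:O2}
Every $\Lambda\in D^+$ satisfying \textbf{\emph{(O2)}} is unitary.
\end{proposition}

\begin{proof}
By \eqref{eq:flip} and Proposition~\ref{prop:O3}, we may assume that $\omega_1>0$ and $2\omega_1\notin\Z$. The numbers $b_\pm:=-\lambda_1\pm\omega_1\in\W(\ell,p)$ are then not both integers, so $b_+>p-1$. Put $k:=p-\min\{b_-,p-1\}$. This is an integer with $1\le k\le p-\ell$, and
\begin{equation}\label{eq:bounds}
\lambda_1=\dots=\lambda_k,\qquad2\omega_1=b_+-b_->k-1,\qquad-2\lambda_1=b_++b_->2p-k-1 .
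\end{equation}
(If $b_->p-1$, then $k=1$ and the middle inequality is $\omega_1>0$.)

The module $L^\kk(\Lambda)$ is unitary by Theorem~\ref{thm:GZ}. Let $\Lambda-\theta$ be the weight of a $\kk$-highest-weight vector of positive degree, and write $\theta=\sum_i\theta_i\epsilon_i+d\delta_1$. Put $\chi_i=\min\{\theta_i,1\}$ and $s=\sum_i\chi_i$. As $\theta$ is a nonzero weight of $\Sym(\kk_+)$, we have $\theta_i\in\Z_+$, $s\ge1$ and $0\le d\le s$. Dominance gives $\theta_1\le\dots\le\theta_k$. By \eqref{eq:bounds} and $\lambda_i\le\lambda_1$,
$$
\gamma(\theta)=\sum_{i=1}^p\theta_i(\theta_i-2\lambda_i-2p+2i)+d(2\omega_1-d)>\sum_{i=1}^p\theta_i(2i-k)-d(d+1-k).
$$
For $1\le j\le k$, we have $\sum_{i=k-j+1}^k(2i-k)=j(k+1-j)>0$. Hence $\sum_ia_i(2i-k)\ge0$ for every non-negative sequence with $a_1\le\dots\le a_k$. This applies to $\theta_i-\chi_i$ and to $\chi_i$. Also, $\sum_i\chi_i(2i-k)\ge\sum_{i=1}^s(2i-k)=s(s+1-k)$. Consequently,
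$$
\sum_i\theta_i(2i-k)\ge\sum_i\chi_i(2i-k)\ge\max\{0,s(s+1-k)\}\ge d(d+1-k),
$$
where the last step uses convexity in $d\in[0,s]$. Thus $\gamma(\theta)>0$, and Lemma~\ref{lem:crit} applies.
\end{proof}

\begin{proposition}\label{prop:O1}
Every $\Lambda\in D^+$ satisfying \textbf{\emph{(O1)}} is unitary.
\end{proposition}

\begin{proof}
Put $\omega_1=-\lambda_1-\ell$. Then $-\lambda_1-\omega_1=\ell$ and $-\lambda_1+\omega_1=-2\lambda_1-\ell$, so $(\lambda;\omega_1)$ is unitary for $\osp(2|2p,\R)$ by Proposition~\ref{prop:O2}. The annihilator of $\mathbf u_{p+1}-\mathbf u_{p+2}$ is a copy of $\osp_{1|2p}$, with odd basis vector $(\mathbf u_{p+1}+\mathbf u_{p+2})/\sqrt2$. This embedding respects the star-operations and the Borel subalgebras, and $(\lambda;\omega_1)$ restricts to $\Lambda$.
\end{proof}

Propositions~\ref{prop:nec} and~\ref{prop:O3}--\ref{prop:O1} complete the proof of Theorem~\ref{thm:main}.

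\section{Further classifications of unitary modules}\label{sec:further}

The \textit{dual} star-operation is obtained by replacing $s_i$ with $(-1)^{|i|}s_i$. Let $L_t^-(\Lambda)$ denote the simple module of lowest weight $\Lambda$.

\begin{theorem}
Let $t\in\R$. For each of the three families, $L_t^-(\Lambda)$ is unitary for the dual star-operation if and only if $-\Lambda$ satisfies the conditions of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
On a weight module, negate all weights, and let $e_i$ and $f_i$ act as the original $f_i$ and $(-1)^{|i|}e_i$. The defining relations are preserved, and $L_t(-\Lambda)$ becomes $L_t^-(\Lambda)$. A form is contravariant for the original action exactly when it is contravariant for the new action and the dual star-operation.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:deform}, every character formula for $L(\Lambda)$ with $\Lambda$ real, such as that of \cite{CLZ04}, holds for $L_t(\Lambda)$ at every real $t$. The theorem also applies to any choice of simple roots, and to the exceptional and affine superalgebras with real symmetrisable Cartan matrix. In each case, the quantum unitarity problem has the same answer as the classical one.
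\end{remark}

\begin{remark}
Theorem~\ref{thm:deform} does not extend to $v=e^{\ii\phi}$ with $0<\phi<\pi$, where one takes $K_\mu^\star=K_{-\mu}$. There, $f_i1_\Lambda$ has norm $s_i\sin(\phi(\Lambda,\alpha_i))/\sin\phi$, which vanishes and changes sign at weights where the classical norm $s_i(\Lambda,\alpha_i)$ does not.
\end{remark}

\end{document}
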